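\documentstyle[preprint,aps]{revtex}

\begin{document}
\draft
\title{Energy spectrum from the quasiparticle current\\
in $NcS^{\prime}S$ junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relation of Golubov and Kupriyanov between the current in a ballistic
$NcS^{\prime}S$ junction and the energy spectrum of its dirty electrode is
inverted, with no model assumed for the electrode. For a short contact with an
arbitrary distribution of transparencies, a necessary and sufficient condition
is derived for the conductance to determine the Green function of the
electrode. For a single transparency $D$ the condition is $D\le 2/3$. Away
from the borderline, the error of the reconstruction is at most proportional
to the error of the data. When the condition fails, different spectra with
exactly the same conductance are constructed. For $D<2/3$ one conductance curve
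fixes both the barrier strength and the spectrum.
\end{abstract}

\newpage

\section{Introduction}

Point contacts are widely used to measure the energy spectra of
superconductors and proximity structures \cite{NG,DG}. Their transparency is
usually not small, so the conductance is not proportional to the density of
states. In practice a form of the spectrum is postulated, and its parameters
are fitted together with the barrier strength $Z$. Quite different descriptions
of a contact can fit the same data almost equally well \cite{DG,Woods}. It is
therefore important to know what the current determines when no such form is
postulated.

The direct problem is well understood. The current between homogeneous
electrodes was calculated by Blonder, Tinkham and Klapwijk (BTK) \cite{BTK} and
by Zaitsev \cite{Zai}. Golubov and Kupriyanov (GK) \cite{GK} treated a
ballistic constriction with a dirty inhomogeneous $S^{\prime}S$ electrode. They
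expressed the probabilities of Andreev and normal reflection through the local
Green function $G(\epsilon)$, and noted that at finite $Z$ the current is not
given by the density of states $N={\rm Re}\,G$ alone. The boundary condition of
Nazarov \cite{Naz99} extends their formula to any short contact, channel by
channel (see Ref.~\cite{TGK}). The same approach has recently been applied to
multiple Andreev reflections in magnetic bilayers \cite{GK26}.

Less is known about the inverse problem. In the tunnel limit it is linear: the
conductance is $N(\epsilon)$, and ${\rm Im}\,G$ follows from a dispersion
relation. This is the basis of the method of Galkin, D'yachenko and Svistunov
\cite{GDS} and of its recent model-independent versions \cite{KHH,Adv}.
Point-contact data have been inverted numerically within the Eliashberg
equations \cite{Khot}, and a sequence of transparencies has been proposed as a
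way to separate Andreev and quasiparticle currents \cite{Maks}. We are not
aware of a model-independent uniqueness criterion or error bound at finite
transparency.

In this paper we find exactly for which contacts the GK relation is one-to-one.
The contact need not be ballistic. For a single transparency the answer is
$D\le 2/3$, that is $Z^2\ge 1/2$. For $Z^2>1/2$ the reconstruction is stable,
and $Z$ itself need not be known in advance. For $Z^2<1/2$ there are continuous
families of spectra with one and the same conductance.

Mathematically we deal with a nonlinear Riemann--Hilbert problem. The
difference between such problems with open and with closed target curves is
classical \cite{Shn,Weg}, and the use of displaced zeros to produce ambiguities
is familiar from phase retrieval \cite{Aku}. We borrow these ideas. The main new
ingredient is the inequality (\ref{key}), which reduces the whole question to
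the sign of one function on a real segment.

\section{The Model}

We consider a contact between a normal reservoir and a dirty $S^{\prime}S$
electrode, both in equilibrium. The contact is short compared with the
coherence length and does not perturb the electrode. There is no spin splitting
and no supercurrent. Let $G(\epsilon)$ and $F(\epsilon)$, with $G^2+F^2=1$, be
the retarded Green functions next to the contact. For a channel of transparency
$D=1/(1+Z^2)$ the result of GK (Eqs.~(15) and (16) of Ref.~\cite{GK}) reads
\begin{equation}
A=\frac{|F|^2}{|\zeta+G|^2},\qquad B=\frac{\zeta^2-1}{|\zeta+G|^2},\qquad
\zeta=1+2Z^2=\frac 2D-1 .
\label{AB}
\end{equation}
The spectral conductance, in units of $2e^2/h$, is
\begin{equation}
\sigma(\epsilon)=s(G(\epsilon)),\qquad s(G)=\sum(1+A-B).
\label{sigma}
\end{equation}
Here $\sum$ is a sum over channels or, more generally, an integral over a
positive distribution of $D\in(0,1]$ with $0<\sigma_N=\sum D<\infty$.
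Equations (\ref{AB}) and (\ref{sigma}) are our only physical input
\cite{GK,Naz99,TGK}.

At zero temperature $\sigma(eV)$ is the differential conductance. At finite
temperature it is convolved with the derivative of the Fermi function. The
Fourier transform of this kernel has no zeros, so the $I$--$V$ curve still
determines $\sigma$.

Let $\Pi$ be the upper half-plane of $\epsilon$, and let $\bar\Pi$ include the
real axis and the point at infinity. We call $G$ an {\it admissible spectrum}
if it is analytic in $\Pi$, continuous on $\bar\Pi$, and satisfies
\begin{equation}
{\rm Re}\,G>0\ \ {\rm in}\ \Pi,\qquad G(-\epsilon^*)=G(\epsilon)^*,\qquad
G=1+O(|\epsilon|^{-2})\ \ {\rm as}\ |\epsilon|\to\infty .
\label{class}
\end{equation}
These conditions express causality, electron-hole symmetry and the usual decay
$F=O(1/\epsilon)$. Continuity is understood on the Riemann sphere, so that BCS
singularities are allowed. If the transparencies accumulate at $D=0$, we require
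in addition that $G$ be bounded. No gap is assumed.

It is convenient to write $G=\cos(p+iq)$ with $|p|\le\pi/2$, and to put
\begin{equation}
u=\cosh q,\quad v=\cos p,\quad a=u^2-1,\quad b=1-v^2,\quad m=a+b .
\end{equation}
Then $u\pm v=|G\pm1|$, so $u$ and $v$ are smooth functions of $G$ except at
$G=1$, and
\begin{equation}
N=uv,\qquad ({\rm Im}\,G)^2=ab,\qquad |G|^2=1+a-b,\qquad |F|^2=m .
\label{uv}
\end{equation}
Note that $a=0$ only on the segment $0\le G\le1$. Equation (\ref{sigma}) becomes
\begin{equation}
s=\sum\frac{2u(u+\zeta v)}{Q}=\coth q\;{\rm Im}\,J(p+iq),\qquad
Q=|\zeta+G|^2=(\zeta+N)^2+ab,
\label{s}
\end{equation}
where
\begin{equation}
J(\theta)=\sum\frac{2\sin\theta}{\zeta+\cos\theta}
=\sum\frac{D\sin\theta}{1-D\sin^2(\theta/2)}
\label{J}
\end{equation}
is the function that characterizes a contact in circuit theory \cite{Naz94}.
Since $Q\ge\zeta^2$, each term of (\ref{s}) and its derivatives with respect to
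$u$ and $v$ are $O(D)$ for bounded $G$. The sums may therefore be differentiated
term by term.

On the segment $0\le G\le1$ we have $s=k(N)$, where $k(\cos\theta)=J'(\theta)$
and
\begin{equation}
k(N)=\sum\frac{2(1+\zeta N)}{(\zeta+N)^2},\qquad
k'(N)=\sum\frac{2Y}{(\zeta+N)^3},\qquad Y=\zeta^2-2-\zeta N .
\label{k}
\end{equation}
The property of the contact that turns out to be decisive is
\begin{equation}
k(N)\ \mbox{is strictly increasing on}\ [0,1].
\label{M}
\end{equation}
Equivalently, $J(\theta)$ is strictly concave on $[0,\pi/2]$.

We shall repeatedly use the following {\it half-line principle}. Let $f$ be
analytic in $\Pi$, and finite and continuous on $\bar\Pi$. If no boundary value
of $f$ lies on a given closed half-line, then no value of $f$ lies on it.
Indeed, otherwise one of the values on the half-line would be the farthest from
its endpoint. This value would be taken inside $\Pi$, and $f$ would not be
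constant. That contradicts the open mapping theorem.

\section{Reconstruction of the spectrum}

In this section (\ref{M}) is assumed. Then $k'\ge0$ on $[0,1]$. Moreover, some
channels have $y\equiv\zeta^2-1>0$, because $k$ decreases when all $D=1$. We
first construct a conformal coordinate in which $s$ increases along every
horizontal line.

Let $G$ move with velocity $V(G)$. Differentiating $N=uv$ and
$|G|^2=u^2+v^2-1$ gives
$m\dot u=u\,{\rm Re}(G^*V)-v\,{\rm Re}\,V$ and
$m\dot v=u\,{\rm Re}\,V-v\,{\rm Re}(G^*V)$. The derivatives ${\cal D}_0$ along
$V=G$ and ${\cal D}_1$ along $V=1+G^2$ are therefore
\begin{equation}
m{\cal D}_0=ua\,\partial_u+vb\,\partial_v,\qquad
m{\cal D}_1=va(2+m)\,\partial_u+ub(2-m)\,\partial_v .
\label{D}
\end{equation}

One channel contributes $P/Q$ to $s$, where $P=2u^2+2\zeta N$ and $Q-P=y-m$.
We have ${\cal D}_0P=4u^2a/m+2\zeta N$ and ${\cal D}_0Q=2\zeta N+2|G|^2$. Hence
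$m{\cal D}_0(P/Q)=2E/Q^2$, with
\begin{eqnarray}
E&=&2u^2aQ+m\zeta N(y-m)-m|G|^2P\nonumber\\
&=&y\,(2u^2a+\zeta Nm)+(|G|^2-1)\,N\,[\,2N+\zeta(1+|G|^2)\,].
\label{E}
\end{eqnarray}
The second line follows from $Q=y+1+|G|^2+2\zeta N$ and the identities
$a(1+|G|^2)-m|G|^2=v^2(|G|^2-1)$ and $4u^2a-m^2-2m|G|^2=|G|^4-1$.

For $|G|\ge1$, Eq.~(\ref{E}) shows at once that $E\ge ay$. For $|G|<1$ put
$n=1-|G|^2$. Then $m=n+2a$ and $|G|^2=N^2+ab$, so that
\begin{equation}
E=2ay(u^2+\zeta N)+nN\,[\,(\zeta+N)Y-\zeta ab\,].
\end{equation}
Write $Q=(\zeta+N)^2(1+t)$, where $0\le t=ab/(\zeta+N)^2\le1$, and use
$\zeta(\zeta+N)+Y=2y$. Since $Y\le y$ and $nb\le1$, we obtain
\begin{eqnarray}
E-\frac{nNYQ^2}{(\zeta+N)^3}
&=&2ay(u^2+\zeta N)-nNab\,\frac{2y+(1+t)Y}{\zeta+N}\nonumber\\
&\ge&ay\left[2(1+N)-\frac{4N}{1+N}\right]\ \ge\ ay .
\end{eqnarray}
Summation over the channels gives, in the whole half-plane ${\rm Re}\,G\ge0$,
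\begin{equation}
m\,{\cal D}_0s\ \ge\ (1-|G|^2)_+\,N\,k'(N)+2a\sum\frac{y}{Q^2},
\label{key}
\end{equation}
where $x_+=\max(x,0)$. Individual channels may give negative contributions to
${\cal D}_0s$. According to (\ref{key}), if their sum is nonnegative on the real
segment, it is nonnegative everywhere.

Thus $s$ increases along rays in the $G$ plane. The coordinate $\ln G$ is not
yet suitable, since it is singular at $G=0$ and $G=\infty$, and both values
occur in gapped spectra. We use instead
\begin{equation}
z=\ln\frac{G+\delta}{1+\delta G},\qquad
\frac{\partial s}{\partial\,{\rm Re}\,z}
=\frac{(1+\delta^2)\,{\cal D}_0s+\delta\,{\cal D}_1s}{1-\delta^2},
\label{z}
\end{equation}
with a small $\delta>0$. The closed half-plane of $G$, including infinity, is
mapped onto the logarithm of the disc with diameter $[\delta,1/\delta]$. This is
a compact set $\Omega$ in the strip $|{\rm Im}\,z|<\pi/2$. It is convex, because
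$\ln(1+x)$ maps every disc $|x|\le r<1$ onto a convex set.

Consider first large $G$. Suppose that the transparencies are bounded away from
zero. With $g=1/G$,
\begin{equation}
s=\sum\left[1+\frac{|1-g^2|-y|g|^2}{|1+\zeta g|^2}\right]
\end{equation}
is smooth near $g=0$, and ${\cal D}_1$ corresponds to $\dot g=-(1+g^2)$. Hence
${\cal D}_1s=2\sum\zeta>0$ at $g=0$. There is thus an $L$ such that
${\cal D}_1s\ge c_0>0$ for $|G|\ge L$. As ${\cal D}_0s\ge0$, the derivative in
(\ref{z}) is at least $\delta c_0$ in this region.

If instead the transparencies accumulate at zero, the spectra to be compared
obey $|G|\le L_0$ for some $L_0$. We then keep only the part
${\rm Re}\,z\le\ln(L_0+1)$ of $\Omega$. This part is convex and contains the
values of both spectra. For $\delta\le1/(2L_0+2)$ it lies within
$|G|\le L\equiv2L_0+3$.

In either case it remains to treat $|G|\le L$. There (\ref{key}) gives
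$m{\cal D}_0s\ge2c_1a$ with $c_1>0$. The derivatives $\partial_us$ and
$\partial_vs$ are bounded, and $\partial_vs=k'(v)+O(a)$. Also, $m>2$ implies
$a>1$. Equation (\ref{D}) therefore yields
$m{\cal D}_1s\ge b(2-m)_+k'(v)-C_1a$. The constants $c_1$ and $C_1$ do not
depend on $\delta$, and for $\delta\le c_1/C_1$ we find
\begin{equation}
m\,\frac{\partial s}{\partial\,{\rm Re}\,z}\ \ge\
c_1a+\delta\,b\,(2-m)_+\,k'(v).
\label{mono}
\end{equation}
The derivative is positive off the segment $0\le G\le1$. The segment itself is
horizontal in the $z$ plane, and $s$ increases on it by (\ref{M}). Consequently
$s$ is strictly increasing along every horizontal line in $\Omega$.

Now take two admissible spectra and put
\begin{equation}
f(\epsilon)=z(G_1(\epsilon))-z(G_2(\epsilon)).
\end{equation}
This function is analytic in $\Pi$, continuous on $\bar\Pi$ and real on the
imaginary axis. Suppose that $\sigma_1=\sigma_2$ on the real axis. Then no
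boundary value of $f$ is real and nonzero, since two different points of a
horizontal line have different $s$. By the half-line principle the same is true
in $\Pi$. Hence $f$ vanishes on the imaginary axis, and $G_1\equiv G_2$.

The argument also controls errors. Assume that $k'>0$ on the closed segment
$[0,1]$. For $a\le1/2$ we have $2-m\ge1/2$, and for $a>1/2$ we have $m\le3a$. So
(\ref{mono}) gives $\partial s/\partial\,{\rm Re}\,z\ge c_2>0$ throughout
$\Omega$, apart from the point $G=1$. By (\ref{AB}), $s$ is a Lipschitz function
on $\Omega$, say with constant $C_2$. Integrating its gradient along the segment
from $z(G_2)$ to $z(G_1)$, we obtain on the real axis
\begin{equation}
|{\rm Re}\,f|\le\mu+\frac{C_2}{c_2}\,|{\rm Im}\,f|,\qquad
\mu=\frac{1}{c_2}\sup_\epsilon|\sigma_1-\sigma_2| .
\label{cone}
\end{equation}
By the half-line principle, $f$ takes no real value with $|f|>\mu$.

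For any $\mu'>\mu$ we may thus write $f=\mu'\sin\chi$. Here $\chi$ is analytic
in $\Pi$, continuous on $\bar\Pi$, real on the imaginary axis, and
$|{\rm Re}\,\chi|<\pi/2$. The harmonic function ${\rm Re}(\mu'\cos\chi)$ is
everywhere at least $|{\rm Im}\,f|$, and at $\epsilon=i\omega$ it is at most
$\mu'$. Its value at $i\omega$ is its average with the Poisson weight
$\omega/[\pi(\epsilon^2+\omega^2)]$. Therefore the average of $|{\rm Im}\,f|$
does not exceed $\mu$. By (\ref{cone}), that of $|f|$ does not exceed
$(2+C_2/c_2)\mu$.

Finally, the Andreev amplitude $\eta=iF/(1+G)$ of Ref.~\cite{GK} satisfies
\begin{equation}
\eta^2=\frac{G-1}{G+1}=\frac{1+\delta}{1-\delta}\,\tanh\frac z2 ,
\end{equation}
and $|d\tanh(z/2)/dz|\le1$ on $\Omega$. For every $\omega>0$ we arrive at
\begin{equation}
\left|\eta_1^2(i\omega)-\eta_2^2(i\omega)\right|\le
\int_{-\infty}^{\infty}\frac{\omega\,d\epsilon}{\pi(\epsilon^2+\omega^2)}
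\left|\eta_1^2(\epsilon)-\eta_2^2(\epsilon)\right|
\le C\,\sup_\epsilon|\sigma_1-\sigma_2| .
\label{stab}
\end{equation}
The constant $C$ depends only on the contact, and on $L_0$ when that bound is
needed. Thus any admissible spectrum that fits $\sigma$ uniformly well is close
to the true one, at all Matsubara frequencies and on average on the real axis.

\section{Different spectra with the same current}

Let us now suppose that (\ref{M}) fails. Since $k$ is analytic, either it is
constant or $k'(N_*)<0$ at some $N_*\in(0,1)$.

In the first case $J=\sigma_N\theta$, and (\ref{s}) gives
$s=\sigma_N\,q\coth q$, which is even in $q$. Take two nonzero, small, smooth,
odd real functions $q_1(\epsilon)$ and $q_2(\epsilon)$ with disjoint compact
supports, and put
\begin{equation}
\theta_j(\epsilon)=\frac1\pi\int\frac{q_j(\epsilon')\,d\epsilon'}
{\epsilon'-\epsilon}.
\end{equation}
The spectra $G_\pm=\cos(\theta_1\pm\theta_2)$ are admissible and distinct. On
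the real axis they have the same $|q|=|q_1|+|q_2|$, and hence the same
conductance.

In the second case we use the variable $\tau=F/(1+G)=re^{i\varphi}$, for which
$G=(1-\tau^2)/(1+\tau^2)$. With $R=1-D$, Eqs.~(\ref{AB}) and (\ref{sigma}) give
\begin{equation}
s=\sum D\,\frac{(1+r^2)(1-Rr^2)}{|1+R\tau^2|^2}
=\sigma_N+\sum D\,\frac{D|\tau|^2-2R\,{\rm Re}\,\tau^2-R(1+R)|\tau|^4}
{|1+R\tau^2|^2}.
\label{stau}
\end{equation}
Under $\tau\to\tau e^h$ the first variation of $s$ is ${\rm Re}(\Lambda h)$,
where $\Lambda=r\,\partial_rs-i\,\partial_\varphi s$.

For $0<r<1$, $\Lambda$ can lie on the half-line $(-\infty,0]$ only if $\tau$ is
real and $k'(G)\ge0$. Indeed, if all $R=0$, then $\Lambda=2\sigma_Nr^2>0$.
Otherwise $\partial_\varphi s$ is a positive multiple of $\sin2\varphi$, so
$\Lambda$ is real only on the two axes. For imaginary $\tau$ we have
$s=\sum D(1+r^2)/(1-Rr^2)$, and $\Lambda>0$. For real $\tau$ we have $s=k(G)$
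with $G$ decreasing in $r$, so $\Lambda$ has the sign of $-k'(G)$.

Define $r_*\in(0,1)$ by $N_*=(1-r_*^2)/(1+r_*^2)$. In arbitrary energy units,
consider the functions
\begin{equation}
\tau_\beta(\epsilon)=r_*\,\frac{\Gamma}{\Gamma-i\epsilon}
\left(\frac{\epsilon-i\beta}{\epsilon+i\beta}\right)^2
\label{trial}
\end{equation}
with $\beta$ close to 1. For $\epsilon>0$ the phase of $\tau_1$ is
$\arctan(\epsilon/\Gamma)-4\arctan(1/\epsilon)<\pi/2$. If $\tau_1$ is real, this
phase is not positive, and so
$(\epsilon/\Gamma)\arctan(\epsilon/\Gamma)\le4/\Gamma$. We fix $\Gamma$ so large
that at all such points $|\tau_1|=r_*(1+\epsilon^2/\Gamma^2)^{-1/2}$ is close
enough to $r_*$ to ensure $k'<0$.

Regard the real axis with its point at infinity as a circle, through the map
$(\epsilon-i)/(\epsilon+i)$. By (\ref{stau}), the function
$\lambda(\epsilon)=(1+\epsilon^2)\Lambda(\tau_1(\epsilon))$ is smooth on this
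circle, with $\lambda(\infty)=2r_*^2\Gamma^2\sum D(1+R)>0$. It never meets
$(-\infty,0]$, and $\lambda(-\epsilon)=\lambda(\epsilon)^*$. Hence
$\arg\lambda$ is a smooth odd function.

Let ${\cal X}$ be the real Banach space of functions analytic in $\Pi$,
continuous on $\bar\Pi$ and H\"older continuous of order $1/2$ on the circle,
with $h(-\epsilon^*)=h(\epsilon)^*$. Let ${\cal Y}$ be the space of real even
functions on the circle of the same H\"older class. By Privalov's theorem,
harmonic conjugation is bounded on this class \cite{Gar}. Therefore
$h\to{\rm Re}\,h$ is an isomorphism of ${\cal X}$ onto ${\cal Y}$, the imaginary
constant being fixed by the symmetry. For the same reason there is
$h_0\in{\cal X}$ with ${\rm Im}\,h_0=\arg\lambda$ on the circle.

Treating $s$ as a function of $\tau$, define
\begin{equation}
{\cal T}(h,\beta)=(1+\epsilon^2)\left[s(\tau_\beta e^h)-s(\tau_1)\right].
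\end{equation}
The functions $(1+\epsilon^2)\tau_\beta^2$ and $(1+\epsilon^2)|\tau_\beta|^2$
are smooth on the circle. For small $h$ the denominators in (\ref{stau}) are
bounded away from zero, uniformly in $R$. Since H\"older functions form a Banach
algebra, ${\cal T}$ is a smooth map into ${\cal Y}$ near $(h,\beta)=(0,1)$. It
vanishes at that point, and its derivative with respect to $h$ is
\begin{equation}
h\ \to\ {\rm Re}(\lambda h)
=|\lambda|\,e^{-{\rm Re}\,h_0}\;{\rm Re}\left(e^{h_0}h\right),
\end{equation}
which is an isomorphism of ${\cal X}$ onto ${\cal Y}$. The implicit function
theorem provides, for every $\beta$ near 1, a small $h_\beta\in{\cal X}$ with
${\cal T}(h_\beta,\beta)=0$.

The functions $\tau=\tau_\beta e^{h_\beta}$ satisfy $\sup|\tau|<1$ and
$\tau=O(1/\epsilon)$. They define bounded admissible spectra $G_\beta$, all with
the same conductance. These spectra are distinct, because $\epsilon=i\beta$ is
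the only point of $\Pi$ where $G_\beta=1$. Being bounded, they also have
distinct densities of states. The ambiguity is not removed by the natural
requirements $0<G(i\omega)\le1$ and $F(i\omega)\ge0$, which all of them satisfy.

Together with the preceding section, this proves our main statement.

{\it The conductance of a given short contact determines every admissible
spectrum uniquely if and only if the contact satisfies (\ref{M}). If $k'>0$ on
$[0,1]$, the error of the reconstruction obeys (\ref{stab}).}

\section{Ballistic and disordered constrictions}

Let us apply the criterion to particular contacts. From (\ref{k}),
\begin{equation}
k'(1)=\sum D\left(1-\frac32D\right)=\frac{\sigma_N}2\,(3{\cal F}-1),
\end{equation}
where ${\cal F}=\sum D(1-D)/\sum D$ is the Fano factor in the normal state. So
${\cal F}\ge1/3$ is always necessary. On the other hand,
$Y\ge(\zeta-2)(\zeta+1)$ on $[0,1]$, so it is sufficient that all $D\le2/3$. For
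a single transparency, as in Eq.~(\ref{AB}), the two conditions coincide:
\begin{equation}
D\le2/3,\qquad\mbox{that is,}\qquad Z^2\ge1/2 .
\label{thr}
\end{equation}
The bound (\ref{stab}) holds whenever this inequality is strict.

For a single transparency one can go further and treat $Z$ as unknown. Let
$Z>0$, and introduce
\begin{equation}
w=\frac{(\zeta-1)(G-1)}{G+\zeta},\qquad
G=\frac{\zeta-1+\zeta w}{\zeta-1-w},\qquad \kappa=\frac1{2Z^2}.
\label{w}
\end{equation}
The distances from $w$ to the points $0$ and $-2$ are
$r_1=(\zeta-1)(u-v)/\sqrt Q$ and $r_2=(\zeta+1)(u+v)/\sqrt Q$. Hence
$r_2-r_1=2(u+\zeta v)/\sqrt Q>0$ and
$1+{\rm Re}\,w=(r_2^2-r_1^2)/4=(u+\zeta v)(\zeta u+v)/Q$. Comparison with
(\ref{s}) shows that the GK formula is equivalent to
\begin{equation}
\frac{\sigma}{\sigma_N}-1={\rm Re}\,w+\kappa\,\psi(w),\qquad
\psi(w)=\frac{|w|\,(|w+2|-|w|)}2 .
\label{normal}
\end{equation}
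The barrier now enters only through the coefficient $\kappa$.

In the half-plane ${\rm Re}\,w>-1$, which contains all values of $w$, the
function $\psi$ is positive except at $w=0$. Its gradient is
$[(r_2-2r_1)\nabla r_1+r_1\nabla r_2]/2$. Using
$2r_1r_2\,\nabla r_1\cdot\nabla r_2=r_1^2+r_2^2-4$, we find
\begin{equation}
|\nabla\psi|^2=1-\frac{d\,(4-d^2)}{2r_2}\le1,\qquad d=r_2-r_1\in(0,2].
\end{equation}
Therefore $|\psi(w_1)-\psi(w_2)|\le|w_1-w_2|$.

Suppose that two pairs $(\kappa_1,w_1)$ and $(\kappa_2,w_2)$, with
$\kappa_1\ge\kappa_2$ and $\kappa_2<1$, give the same curve $\sigma/\sigma_N$.
For $f=w_2-w_1$, Eq.~(\ref{normal}) implies on the real axis
\begin{equation}
{\rm Re}\,f+\kappa_2|f|\ \ge\ (\kappa_1-\kappa_2)\,\psi(w_1)\ \ge\ 0 .
\label{sector}
\end{equation}
The boundary values of $f$ thus lie in the sector $|\arg f|\le\nu\pi/2$, where
$\nu=1+(2/\pi)\arcsin\kappa_2<2$. By the half-line principle, so do all its
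values.

If $f\not\equiv0$, it is not constant, since $f(\infty)=0$. It then maps $\Pi$
into the open sector, and $f^{1/\nu}$ has a positive real part. Harnack's
inequality gives $|f(i\omega)|\ge{\rm const}\cdot\omega^{-\nu}$ for large
$\omega$, with a positive constant. This contradicts $f=O(|\epsilon|^{-2})$.
Hence $w_1\equiv w_2$, and (\ref{sector}) gives $\kappa_1=\kappa_2$ unless
$G\equiv1$.

A competing junction with $Z=0$ is also excluded. It has $\sigma\ge\sigma_N$,
which would imply ${\rm Re}\,w_2+\kappa_2|w_2|\ge0$, and so $w_2\equiv0$ by the
same argument. We conclude that {\it if $Z^2>1/2$ and $G\not\equiv1$, no other
pair of a barrier strength and an admissible spectrum gives the same normalized
conductance.} Note that $\sigma_N$ is simply the conductance at large bias.

For $Z^2<1/2$ this statement is false. In the preceding section one may
normalize $s$ by $\sigma_N$ and vary $R$ instead of $\beta$. This produces the
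same curve $\sigma/\sigma_N$ for every nearby value of $Z$. Whether $Z$ is also
determined exactly at $Z^2=1/2$ is not decided here.

Equation (\ref{normal}) also provides an explicit inversion procedure at given
$Z$. Let ${\cal H}$ be the Hilbert transform, so that
${\rm Im}\,w={\cal H}\,{\rm Re}\,w$. Set $\psi=0$ for ${\rm Re}\,w\le-1$, which
preserves its Lipschitz constant, and iterate
\begin{equation}
w^{(j+1)}=(1+i{\cal H})\left[\frac{\sigma}{\sigma_N}-1
-\kappa\,\psi(w^{(j)})\right],\qquad w^{(0)}=0 .
\label{iter}
\end{equation}
The operator $1+i{\cal H}$ multiplies the $L^2$ norm of a real function by
$\sqrt2$. For $\sqrt2\,\kappa<1$, that is $D<2-\sqrt2$, the map (\ref{iter}) is
a contraction in $L^2$, and the true $w$ is its fixed point. Thus
\begin{equation}
\|w^{(j)}-w\|\le(\sqrt2\,\kappa)^j\,\|w\|,\qquad
\|\delta w\|\le\frac{\sqrt2}{1-\sqrt2\,\kappa}\,
\frac{\|\delta\sigma\|}{\sigma_N},
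\end{equation}
where $\delta w$ is the shift of the fixed point caused by an error
$\delta\sigma$ in the data. The spectrum then follows from (\ref{w}). In the
tunnel limit, $\kappa=0$, the first step is the usual dispersion relation
\cite{GDS,KHH}.

Next we include the angular average for the $\delta$-barrier of
Ref.~\cite{GK}, in three dimensions and with equal Fermi velocities. Let $Z_0$
be the barrier strength at normal incidence. Then $D=\xi/(1+\xi)$, with $\xi$
distributed uniformly on $[0,\xi_0]$ and $\xi_0=Z_0^{-2}$. Put $c=(1+N)/2$ and
$t=c\xi/(1+c\xi)$. One channel contributes
\begin{equation}
c^{-2}\left[c\,t\,(1-3t/2)+(1-c)\,t^2(3/2-2t)\right]
\end{equation}
to $k'(N)$. After integration over $\xi$, $k'(N)$ is a positive multiple of
$c\,W_1(c\xi_0)+(1-c)\,W_2(c\xi_0)$, where
\begin{equation}
W_1(x)=2\ln(1+x)-\frac x2-\frac{3x}{2(1+x)},\qquad
W_2(x)=3\ln(1+x)-\frac x2-\frac{5x}{2(1+x)}-\frac{x^2}{(1+x)^2}.
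\end{equation}
Each function starts from zero, rises and then decreases, because its integrand
changes sign once. Also $W_1(5)=2\ln6-15/4<0$ and $W_2(5)=3\ln6-95/18>0$. So
$W_1$ has a single positive zero $x_c<5$, and $W_2>0$ on $(0,x_c]$. It follows
that (\ref{M}) holds if and only if $\xi_0\le x_c\approx4.12$. The transparency
at normal incidence must not exceed $x_c/(1+x_c)\approx0.80$.

Disorder inside the constriction does not move the threshold (\ref{thr}). Let a
barrier of transparency $D$, described by the function $J_B$, be in series with
a short diffusive resistor $R_d$, in units of $h/2e^2$. The series rule of
circuit theory \cite{Naz94} states that
\begin{equation}
J(\theta)=J_B(\theta_B),\qquad \theta=\theta_B+R_dJ_B(\theta_B).
\end{equation}
Hence $J'=J_B'/(1+R_dJ_B')$, where $J_B'>0$. As $\theta$ covers $[0,\pi/2]$,
$\theta_B$ covers an initial part of this interval. For $D\le2/3$, $J_B'$
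decreases on the whole interval, and for $D>2/3$ it increases near zero. So
(\ref{M}) is equivalent to $D\le2/3$ for every finite $R_d$.

The same rule gives $J\propto\sin(\theta/2)$ for two equal tunnel barriers, which
satisfies (\ref{M}). It gives $J\propto\tan(\theta/4)$ for a symmetric open
cavity, which does not. The purely diffusive contact, $J\propto\theta$, lies
exactly on the border and does not determine the spectrum.

Prior knowledge about the electrode can of course remove an ambiguity. Suppose
that both spectra are known to have a hard gap, as found for the sandwich in
Ref.~\cite{GK}. Inside the gap $G=iM$ and $s=\sum2(1+M^2)/(\zeta^2+M^2)$, which
increases with $M^2$ if some $D<1$. Equal conductances then give $G_1^2=G_2^2$
on an interval, and $G_1\equiv G_2$ follows by analytic continuation. Unlike
(\ref{stab}), this argument supplies no error bound, and it does not apply when
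the gap is filled by pair breaking.

\section{Conclusions}

We have determined when the relation between the quasiparticle current and the
spectrum of a dirty electrode can be inverted. For an arbitrary short contact
this is possible if and only if $J(\theta)$ is strictly concave on $[0,\pi/2]$,
which requires a Fano factor of at least $1/3$. For a single transparency the
condition is $D\le2/3$, with or without a diffusive resistor in series. For a
ballistic contact with $D<2/3$ the reconstruction is stable, and the current also
fixes the barrier strength. For $D<2-\sqrt2$ the spectrum at a given barrier
strength is the limit of an explicit iteration.

These results assume that the conductance is known at all voltages. The error
bounds refer to the spectral conductance and do not include the removal of
thermal smearing. The threshold is sharp in the class (\ref{class}); we have not
shown that the ambiguous spectra constructed above occur in a particular
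$S^{\prime}S$ sandwich.

\end{document}
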